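\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ps}{\sigma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cvf}[1]{\partial_{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

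\begin{abstract}
We give a short proof of the theorem of Lapointe, Matviichuk, Pym and
Zupancic that weighted blowups reduce the singularities of a Poisson
subvariety of a smooth Poisson threefold to Du Val points of surfaces and
non-nilpotent points of curves. The proof uses neither Poisson cohomology
nor normal forms for the bracket. For curves, point blowups with weights
$(1,1,1)$ and $(2,1,1)$ suffice. For surfaces, we show by counting the roots
of a quadratic polynomial that the algorithm of
Abramovich--Temkin--W\l{}odarczyk and McQuillan respects every bivector
field tangent to the surface until its invariant falls below $(2,3,6)$.
Ordinary blowups then complete the reduction.
\end{abstract}

\title{A short proof of 3d Poisson desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
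A blowup usually creates poles in a Poisson structure, so one cannot resolve
a singular Poisson subvariety just by appealing to Hironaka's theorem.
Polishchuk~\cite[\S8]{Pol} determined which ordinary blowups are allowed.
Weighted blowups give more room, at the price of working with orbifolds, and
they lead to a very direct resolution algorithm, due to
Abramovich--Temkin--W\l{}odarczyk~\cite{ATW} and McQuillan~\cite{McQ}.

Lapointe, Matviichuk, Pym and Zupancic~\cite{LMPZ} recently used weighted
blowups to remove all but two kinds of singularities from a Poisson
subvariety of a threefold. Wherever the algorithm of \cite{ATW} may conflict
with the bracket, they put the bracket in normal form. This requires
deformation theory in differential graded Lie algebras, the Poisson
cohomology calculations of Hoekstra--Zeiser~\cite{HZ} and
Pichereau~\cite{Pic}, and theorems of Mattei--Moussu, Seidenberg and
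Abhyankar. In this paper we replace that analysis by two short calculations
with power series.

\subsection{Results}
Let $\KK$ be an algebraically closed field of characteristic zero. An
\defn{orbifold} is a smooth separated Deligne--Mumford stack of finite type
over $\KK$, or a complex analytic orbifold. In the analytic case, finiteness
statements are understood, as usual, over a neighbourhood of any given
compact set. A \defn{Poisson triple} $(\X,\Y,\ps)$ consists of an orbifold
$\X$, a Poisson structure $\ps$ on it, and a reduced closed substack
$\Y\subset\X$ of pure dimension whose ideal $\cJ$ satisfies
$\{\cJ,\cO_\X\}\subset\cJ$. We always assume that $\dim\X=3$.

Following \cite{LMPZ}, we single out two kinds of singular points $p\in\Y$:
\begin{itemize}
\item \defn{Non-nilpotent points}: $\Y$ is a curve, so that $\ps$ vanishes
on it, and the Lie algebra $\fh_p$ obtained by linearizing the bracket at
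$p$ is not nilpotent.
\item \defn{Du Val points}: $\Y$ is a surface with a Du Val singularity at
$p$, and $p$ is an isolated zero of $\ps$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{LMPZ}}; see Theorems \ref{thm:curves}
and \ref{thm:surfaces}]\label{thm:main}
For every Poisson triple $(\X,\Y,\ps)$ with $\dim\X=3$, there is a finite
sequence of weighted blowups of Poisson triples
\[
(\X',\Y',\ps')\to\cdots\to(\X,\Y,\ps)
\]
such that every singular point of $\Y'$ is a non-nilpotent point (if
$\dim\Y=1$) or a Du Val point (if $\dim\Y=2$).
\end{theorem}

In dimensions zero and three, $\Y$ is already smooth. As in \cite{LMPZ}, our
centres lie in the singular loci of the successive strict transforms, and
each blowup has a Poisson exceptional divisor. The centres are defined
without choices, so the sequence commutes with \'etale base change once empty
blowups are omitted.

The two calculations are the following:
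\begin{itemize}
\item Lemma~\ref{lem:curve-centre} shows that at a nilpotent singular point
of a curve, the ordinary blowup of the curve is induced by a Poisson blowup
of the threefold. It amounts to differentiating the Jacobi identity once.
The classical resolution of curves then applies.
\item Proposition~\ref{prop:key} shows that for a surface, the centre chosen
in \cite{ATW} is compatible with $\ps$ whenever the singularity invariant is
at least $(2,3,6)$. If it were not, the roots of a Weierstrass equation of
the surface would inject into the roots of a quadratic polynomial, and this
forces the invariant to be smaller. The argument treats isolated and
non-isolated singularities together.
\end{itemize}
Besides textbook algebra, we quote only the weighted resolution of surfaces
(Theorem~\ref{thm:ATW}) and two classical facts about Du Val singularities
(Theorem~\ref{thm:ADE}). Neither involves a Poisson structure, and no result
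of \cite{LMPZ} is assumed.

\subsection{Earlier work and related remarks}

\subsubsection{Origins of the ideas}
From \cite{LMPZ} we take the notion of a conilpotent centre, the plan of
following \cite{ATW} for surfaces, the threshold $(2,3,6)$ with the list of
singularities below it, and the treatment of the double curve. Step~1 in the
proof of Proposition~\ref{prop:key} also appears in \cite[\S7.6]{LMPZ},
where it is deduced from the invariance of the centre under flows. Step~3 is
the classical uniqueness argument for a differential equation of
Briot--Bouquet type. It is akin to the use of Seidenberg's
theorem~\cite{Sei} for Whitney umbrellas in \cite{LMPZ}, and to the
multiplicity bounds for invariant curves of Camacho--Lins
Neto--Sad~\cite{CLS}. What is new here is the root count, the direct
argument for curves, and the resulting simpler sequences of blowups.

\subsubsection{The Jacobi identity}
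Our proof for surfaces never uses the Jacobi identity. That half of
Theorem~\ref{thm:main} therefore holds for any bivector field tangent to
$\Y$.

\subsubsection{Local models}
The two kinds of remaining points have explicit formal models, found in
\cite{LMPZ}. The proof of Theorem~\ref{thm:main} does not need them, but we
derive them in Section~\ref{sec:normal} for completeness, again without
Poisson cohomology.

\section{Weighted blowups of Poisson orbifolds}

In this section we fix notation and prove the easy direction of the lifting
criterion of \cite[\S4]{LMPZ}. Local statements refer to an \'etale chart
around a point $p$, with maximal ideal $\fm$ and completed local ring
$\hO\cong\KK[[x,y,z]]$. Subscripts $x,y,z$ denote partial derivatives.

\subsection{Weightings and centres}
Assign rational weights $w_1\ge w_2\ge w_3\ge0$, with $w_1>0$, to coordinates
$x,y,z$. The corresponding \defn{weighting} of $\hO$ is the filtration by the
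ideals $\cI_\lambda$ generated by the monomials of weight at least $\lambda$.
We give $\dd x$ the weight $w_1$ and $\cvf{x}$ the weight $-w_1$, and
likewise for $y$ and $z$. The \defn{order} of a function, form or vector
field is the least weight of a term in its expansion. Its \defn{leading term}
is the sum of the terms of that weight; this is polynomial in the variables
of positive weight. We put
\[
\kappa:=w_1+w_2+w_3,\qquad E:=w_1x\cvf{x}+w_2y\cvf{y}+w_3z\cvf{z}.
\]
A \defn{centre} on $\X$ is a filtration of $\cO_\X$ by coherent ideals
$\cI_\lambda$ that is given by weighted coordinates near each point of a
closed substack, its \defn{support}, and is trivial elsewhere.

\subsection{Blowups and conilpotence}
Rescale the weights to coprime integers on each connected component of the
support, and form the graded algebra
$\cR=\bigoplus_{k\in\mathbb{Z}}\cI_kT^k$, where $\cI_k=\cO_\X$ for $k\le0$.
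The \defn{weighted blowup} is the orbifold obtained from $\Spec\cR$ by
removing the common zeros of the elements of positive degree and taking the
quotient by $\Gm$. Its exceptional divisor is given by $T^{-1}=0$. The strict
transform of $\Y$ is given by the ideal $\bigoplus_k(\cJ\cap\cI_k)T^k$, so it
is the blowup of $\Y$ along the filtration $\cI_k\cO_\Y$.

A centre or weighting is \defn{conilpotent} if
$\{\cI_\lambda,\cI_\mu\}\subset\cI_{\lambda+\mu}$ for all $\lambda,\mu\ge0$.
This can be checked in the completed local rings along the support.

\begin{lemma}\label{lem:lift}
The blowup of a Poisson triple along a conilpotent centre is a Poisson
triple, and its exceptional divisor is a Poisson subvariety.
\end{lemma}

\begin{proof}
The formula $\{uT^k,vT^l\}=\{u,v\}T^{k+l}$ defines a $\Gm$-invariant Poisson
bracket on $\cR$, for which $(T^{-1})$ and $\bigoplus_k(\cJ\cap\cI_k)T^k$ are
Poisson ideals. It descends to the quotient by $\Gm$, where it agrees with
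$\ps$ away from the exceptional divisor.
\end{proof}

\subsection{Bivectors in dimension three}
In coordinates, we encode $\ps$ by the one-form
\[
\omega:=P\,\dd x+Q\,\dd y+R\,\dd z,\qquad
P=\{y,z\},\quad Q=\{z,x\},\quad R=\{x,y\},
\]
so that $\{u,v\}\,\dd x\wedge\dd y\wedge\dd z=\omega\wedge\dd u\wedge\dd v$.
The Jacobi identity reads $\omega\wedge\dd\omega=0$. The bivector is tangent
to a surface $f=0$ if and only if
\begin{equation}\label{eq:tangent}
\omega\wedge\dd f=f\theta
\end{equation}
for some two-form $\theta$. By the Leibniz rule, a weighting is conilpotent
if and only if
\begin{equation}\label{eq:conilp}
\ord P\ge w_2+w_3,\qquad \ord Q\ge w_1+w_3,\qquad \ord R\ge w_1+w_2,
\end{equation}
that is, if and only if $\ord\omega\ge\kappa$. In particular, the ordinary
blowup of $p$ has a conilpotent centre when $P,Q,R\in\fm^2$.

\section{Singularity invariants of surfaces}

Throughout this section and the next, $\Y\subset\X$ is a reduced surface and
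$f\in\hO$ is an equation for it at a point $p$. The material of this section
is known; see \cite{ATW,Bra} and \cite[\S6]{LMPZ}.

\subsection{The associated centre}
A weighting is \defn{admissible} if $\ord f\ge1$. Sequences are ordered
lexicographically, and $1/0=\infty$. The following is the case of surfaces of
\cite[Theorem 1.1.1 and \S5]{ATW}; see also \cite{McQ}, and \cite{Tem} for
the analytic setting.

\begin{theorem}\label{thm:ATW}
The following statements hold:
\begin{enumerate}
\item At each $p\in\Y$ there is a unique admissible weighting whose sequence
$(w_1,w_2,w_3)$ is least. We call it the \defn{associated weighting}, and set
\[
\inv_p\Y=(a,b,c):=(1/w_1,1/w_2,1/w_3).
\]
This invariant equals $(1,\infty,\infty)$ exactly at the smooth points.
\item The invariants lie in a fixed well-ordered set, and attain a maximum
$\inv\Y$ on $\Y$. The locus where they do so is the support of a centre, the
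\defn{associated centre}, which induces the associated weighting at each
point of its support.
\item If $\Y$ is singular, then blowing up the associated centre and taking
the strict transform decreases $\inv\Y$.
\end{enumerate}
\end{theorem}

Allowing formal coordinates does not change the minimum in (1). Indeed, an
admissible formal weighting with a smaller sequence keeps both properties
when its zero weights are replaced by a small positive number, and it then
depends only on a finite jet of the coordinates.

\begin{lemma}\label{lem:prepare}
Let $p$ be a singular point, equip $\hO$ with the associated weighting, and
let $f_0$ be the part of $f$ of weight one.
\begin{enumerate}
\item In any coordinates defining the weighting, $f_0$ involves every
variable of positive weight.
\item The entry $a$ is the multiplicity of $f$, and $w_2>0$. The equation and
the coordinates defining the weighting can be chosen so that
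\begin{equation}\label{eq:prepared}
f=x^a+g_2x^{a-2}+\cdots+g_a,\qquad g_i\in\KK[[y,z]].
\end{equation}
\item If $a=2$, then $b$ is the multiplicity of $g_2$, and hence an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weights of monomials lie in $\frac1N\mathbb{Z}$ for some $N$, so
$\ord(f-f_0)\ge1+\frac1N$. If a variable of positive weight were absent from
$f_0$, we could multiply its weight by $\frac{N}{N+1}$ and retain
admissibility. This contradicts minimality.

(2) Let $m$ be the multiplicity. The weights $(\frac1m,\frac1m,\frac1m)$ are
admissible, so $w_1\le\frac1m$. Every monomial of degree $m$ in $f$ has
weight at least one. Hence $w_1=\frac1m$, and these monomials involve only
variables of weight $w_1$. After a linear change of those variables, $x^a$
occurs in $f$. By Weierstrass preparation, we may take
$f=x^a+g_1x^{a-1}+\cdots+g_a$, and admissibility gives $\ord g_i\ge iw_1$.
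Replacing $x$ by $x+g_1/a$ therefore preserves the weighting, and it gives
\eqref{eq:prepared}. If $w_2$ were zero, all the $g_i$ would vanish, and $f$
would not be reduced.

(3) Let $n\ge2$ be the multiplicity of $g_2$. The weights
$(\frac12,\frac1n,\frac1n)$ are admissible, so $w_2\le\frac1n$. On the other
hand, $1\le\ord g_2\le nw_2$.
\end{proof}

\subsection{Surfaces with small invariant}
A \defn{Du Val singularity} of index $n$ is one given in formal coordinates
by the equation $A_n$, $D_n$ or $E_n$ of Table~\ref{tab:ADE}. Each of these
equations has an isolated critical point, and is homogeneous of weight one
for some positive weights whose sum exceeds one.

\begin{table}[ht]
\caption{Equations of the Du Val singularities}\label{tab:ADE}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
Type & Equation & Singularities after blowing up the origin\\ \hline
$A_n$, $n\ge1$ & $x^2+y^2+z^{n+1}$ & $A_{n-2}$ (none if $n\le2$)\\
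$D_n$, $n\ge4$ & $x^2+y^2z+z^{n-1}$ &
  $A_1+D_{n-2}$ (with $D_2=2A_1$, $D_3=A_3$)\\
$E_6$ & $x^2+y^3+z^4$ & $A_5$\\
$E_7$ & $x^2+y^3+yz^3$ & $D_6$\\
$E_8$ & $x^2+y^3+z^5$ & $E_7$
\end{tabular}
\end{table}

We recall two classical facts. For the first, see \cite[\S I.2.4]{GLS} or
\cite[Chapter 8]{Yos}. The second is the chart calculation recorded in the
table; see also \cite{Dur}.

\begin{theorem}\label{thm:ADE}
The following statements hold:
\begin{enumerate}
\item Let $g\in\KK[[y,z]]$ be reduced, of multiplicity two or three, and
suppose that $g\notin(y,z^2)^3$ for every choice of coordinates $y,z$. Then
$x^2+g=0$ is a Du Val singularity.
\item The ordinary blowup of a Du Val singularity has only Du Val
singularities, all of smaller index.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:small}
If $p$ is singular and $\inv_p\Y<(2,3,6)$, then $\Y$ has at $p$ a Du Val
singularity, a normal crossing $x^2+y^2=0$, or a Whitney umbrella
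$x^2+y^2z=0$.
\end{lemma}

\begin{proof}
We have $a=2$, so $f=x^2+g(y,z)$. The series $g$ lies neither in $(y,z)^4$
nor, for any choice of $y,z$, in $(y,z^2)^3$. Otherwise the weights
$(\frac12,\frac14,\frac14)$ or $(\frac12,\frac13,\frac16)$ would be
admissible. If $g$ is reduced, apply Theorem~\ref{thm:ADE}(1). If not, its
repeated factor has multiplicity one, so we may write $g=y^2v$ with
$v\notin(y,z^2)$. Then either $v$ is a unit, whose square root can be
absorbed into $y$, or $v$ can be taken as the coordinate $z$.
\end{proof}

\section{Conilpotence of the associated centre}

This section is devoted to the main step of the proof.

\begin{proposition}\label{prop:key}
Let $\ps$ be a bivector field tangent to the surface $\Y$. If
$\inv_p\Y\ge(2,3,6)$, then the associated weighting at $p$ is conilpotent.
\end{proposition}

We use the associated weighting, and choose $f$ and the coordinates as in
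\eqref{eq:prepared}. The leading term $f_0$ is then a monic polynomial of
degree $a$ in $x$ with no term in $x^{a-1}$. We begin with a lemma on vector
fields.

\begin{lemma}\label{lem:vector}
A vector field $\eta$ with $\eta(f)=0$ has non-negative order.
\end{lemma}

\begin{proof}
Suppose that the leading term $D$ of $\eta$ has negative weight. Then
$Df_0=0$, and comparing weights shows that
\[
Dx\in\KK[[y,z]],\qquad Dy\in\KK[[z]],\qquad Dz\in\KK,
\]
with $Dz=0$ if $w_3=0$. The coefficient of $x^{a-1}$ in $Df_0$ is $a\,Dx$, so
$Dx=0$.

If $Dz=0$, then $D$ is a nonzero multiple of $\cvf{y}$, so $f_0$ does not
involve $y$. If $Dz=\gamma\ne0$, then $w_3>0$. In this case, replace $y$ by
$y-\gamma^{-1}\int_0^zDy\,\dd z$, which is homogeneous of weight $w_2$. In
the new coordinates $D=\gamma\cvf{z}$, so $f_0$ does not involve $z$. Both
cases contradict Lemma~\ref{lem:prepare}(1).
\end{proof}

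\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that $\lambda:=\ord\omega<\kappa$. Let $\omega_0$ be the leading term
of $\omega$, let $P_0$ be the coefficient of $\dd x$ in $\omega_0$, and put
$h:=\iota_E\omega_0$, a function that is homogeneous of weight $\lambda$.

\medskip
\textbf{Step 1: the leading terms are proportional.}
The vector field $\eta:=f^{-1}\{f,-\}$ annihilates $f$, and it has the same
coefficients as the form $\theta$ in \eqref{eq:tangent}. By
Lemma~\ref{lem:vector}, $\ord\theta=\ord\eta+\kappa>\lambda$. The part of
\eqref{eq:tangent} of weight $1+\lambda$ therefore reads
$\omega_0\wedge\dd f_0=0$. Contracting with $E$ gives
$h\,\dd f_0=f_0\,\omega_0$. In particular, $h\ne0$ and
\begin{equation}\label{eq:proportional}
h\,\cvf{x}f_0=P_0f_0.
\end{equation}

\medskip
\textbf{Step 2: $h$ is quadratic in $x$.}
Let $\LL$ be an algebraic closure of the fraction field of $\KK[[y,z]]$, and
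view $f_0,P_0,h$ as elements of $\LL[x]$. If $\xi$ is a root of $f_0$ of
multiplicity $k$, then comparing the coefficients of $(x-\xi)^{k-1}$ and
$(x-\xi)^k$ in \eqref{eq:proportional} gives
\begin{equation}\label{eq:root}
h(\xi)=0,\qquad P_0(\xi)=k\,h_x(\xi).
\end{equation}
Now $f_0$ has at least two distinct roots. Otherwise, having no term in
$x^{a-1}$, it would equal $x^a$, contrary to Lemma~\ref{lem:prepare}(1). On
the other hand, $h$ has weight $\lambda<\kappa\le3w_1$, so its degree in $x$
is at most two. Hence $h$ has degree two and simple roots, $f_0$ has exactly
two distinct roots, and
\begin{equation}\label{eq:kappa}
2w_1\le\lambda<\kappa.
\end{equation}
In particular, all three weights are positive.

\medskip
\textbf{Step 3: the roots of $f_0$ are simple.}
Treat $y,z\in\LL$ as constants, and make the substitution
\[
(x,y,z)\mapsto(t^{w_1}x,\;t^{w_2}y,\;t^{w_3}z).
\]
It turns $f$ into $tF(x,t)$ and $\omega$ into
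$t^\lambda\bigl(A(x,t)\,\dd x+B(x,t)\,\dd t/t\bigr)$. Here $F,A,B$ are power
series in a root of $t$ with coefficients in $\LL[x]$, and their values at
$t=0$ are $f_0,P_0,h$ respectively.

The polynomial $F$ is monic in $x$, and its discriminant is nonzero because
$f$ is reduced. Its roots $u(t)$ in the field of Puiseux series over $\LL$
are therefore simple, and their constant terms are the roots of $f_0$,
counted with multiplicity. Along $x=u(t)$, the function $f$ vanishes and
$f_x$ does not. Contracting \eqref{eq:tangent} with $\cvf{x}$ gives
$f_x\,\omega\equiv P\,\dd f \pmod f$, so the pullback of $\omega$ vanishes:
\[
A(u,t)\,tu'+B(u,t)=0.
\]
Suppose that two distinct roots $u_1,u_2$ have the same constant term $\xi$.
Write $u_1-u_2=\varepsilon t^r+\cdots$, with $\varepsilon\ne0$ and $r>0$
rational. Subtracting their equations gives
\[
A(u_1,t)\,t(u_1-u_2)'+\bigl(A(u_1,t)-A(u_2,t)\bigr)\,tu_2'
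+\bigl(B(u_1,t)-B(u_2,t)\bigr)=0.
\]
The middle term has order greater than $r$ in $t$, since $tu_2'$ has positive
order. By \eqref{eq:root}, the coefficient of $t^r$ on the left is therefore
\[
\varepsilon\bigl(rP_0(\xi)+h_x(\xi)\bigr)=\varepsilon(rk+1)\,h_x(\xi).
\]
This is nonzero because the roots of $h$ are simple, a contradiction.

\medskip
Steps 2 and 3 show that $a=2$. Then \eqref{eq:kappa} gives $\kappa>1$, that
is, $\frac1b+\frac1c>\frac12$. Since $b\le c$, and $b$ is an integer by
Lemma~\ref{lem:prepare}(3), either $b=2$, or $b=3$ and $c<6$. Thus
$\inv_p\Y<(2,3,6)$, contrary to the hypothesis.
\end{proof}

\section{Weighted resolutions of Poisson subvarieties}

We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:lift}, it is enough to
reduce the singularities using conilpotent centres.

\subsection{Curves in threefolds}
Suppose that $\Y$ is a curve. At a smooth point we can write $\cJ=(x,y)$, and
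each of $P,Q,R$ is a bracket with $x$ or $y$, so it lies in $\cJ$. As $\Y$ is
reduced, it follows that $\{\cO_\X,\cO_\X\}\subset\cJ$ everywhere. At a
singular point $p$, the Lie algebra $\fh_p=\fm/\fm^2$ therefore satisfies
\begin{equation}\label{eq:derived}
\dim[\fh_p,\fh_p]\le\dim(\cJ+\fm^2)/\fm^2\le1.
\end{equation}

\begin{theorem}\label{thm:curves}
If $\dim\Y=1$, there is a finite sequence of blowups along conilpotent
centres after which every singular point is non-nilpotent.
\end{theorem}

The centres are supplied by the following lemma.

\begin{lemma}\label{lem:curve-centre}
Let $p$ be a singular point of $\Y$ at which $\fh_p$ is nilpotent. Put
\[
\cI_k:=\fm^k\ \text{ if $\fh_p$ is abelian},\qquad
\cI_k:=\sum_{i+2j\ge k}\fm^i\cJ^j\ \text{ otherwise}.
\]
This is a conilpotent centre supported at $p$, and its blowup induces the
ordinary blowup of $\Y$ at $p$.
\end{lemma}

\begin{proof}
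In both cases $\cI_k\cO_\Y=\fm^k\cO_\Y$, which gives the last assertion. If
$\fh_p$ is abelian, then $P,Q,R\in\fm^2$ and we are done.

Otherwise $[\fh_p,\fh_p]$ is a line by \eqref{eq:derived}, and it is central
by nilpotence. Choose $y,z\in\fm$ such that $x:=\{y,z\}\notin\fm^2$. Then
$x,y,z$ are coordinates, with
\[
P=x\in\cJ,\qquad Q,R\in\cJ\cap\fm^2,\qquad \cJ\hO=(x,g),
\]
where $g\in\KK[[y,z]]$ is reduced of multiplicity at least two. The ideals
$\cI_k$ form the centre with weights $(2,1,1)$ in these coordinates. By
\eqref{eq:conilp}, we must show that $Q$ and $R$ have order at least three.
Their terms divisible by $x$ have weight at least three, because
$Q,R\in\fm^2$. So write $Q|_{x=0}=qg$ and $R|_{x=0}=rg$; it suffices to show
that $q$ and $r$ vanish at the origin.

Since $P=x$, the Jacobi identity reads
\[
x(R_y-Q_z)=QR_x-RQ_x.
\]
Differentiating with respect to $x$ shows that $R_y-Q_z=QR_{xx}-RQ_{xx}$ on
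the plane $x=0$. Hence $rg_y-qg_z\in(g)$, so the vector field
$r\cvf{y}-q\cvf{z}$ is tangent to the singular curve $g=0$. It is well known
that such a field vanishes at the singular point. Indeed, it could otherwise
be straightened to $\cvf{y}$. Then $g$ would be a unit times a power of $z$,
which is impossible for a reduced series of multiplicity at least two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Blow up all the singular points with nilpotent $\fh_p$, using the centres of
Lemma~\ref{lem:curve-centre}, and repeat. Let $\delta_p$ be the colength of
$\cO_{\Y,p}$ in its normalization. The ordinary blowup of a reduced curve at
a singular point $p$ is finite and birational, and is not an isomorphism over
$p$. Hence $\delta_q<\delta_p$ for every point $q$ over $p$. The maximum of
$\delta_p$ over the nilpotent singular points thus drops at each step, and
the process stops.
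\end{proof}

\subsection{Surfaces in threefolds}

\begin{theorem}\label{thm:surfaces}
If $\dim\Y=2$, there is a finite sequence of blowups along conilpotent
centres after which every singular point is a Du Val point.
\end{theorem}

The last stage of the proof uses the following dichotomy. The decomposition
\eqref{eq:koszul} in its proof is the standard Koszul argument; compare
\cite[Proposition 4.1]{Fra}.

\begin{lemma}\label{lem:dichotomy}
Suppose that $\Y$ has a Du Val singularity at $p$. Then either $p$ is a Du
Val point, or $P,Q,R\in\fm^2$.
\end{lemma}

\begin{proof}
Take $f$ from Table~\ref{tab:ADE}. Its partial derivatives form a regular
sequence, so a form of degree one or two whose product with $\dd f$ vanishes
is divisible by $\dd f$. By \eqref{eq:tangent} we have
$\theta\wedge\dd f=0$, so $\theta=\alpha\wedge\dd f$ for a one-form $\alpha$.
Then $(\omega-f\alpha)\wedge\dd f=0$, so
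\begin{equation}\label{eq:koszul}
\omega=u\,\dd f+f\alpha
\end{equation}
for some $u\in\hO$. If $u(p)=0$, then $P,Q,R\in\fm^2$. Suppose instead that
$u$ is a unit. By weighted homogeneity, $f\in\fm\cdot(f_x,f_y,f_z)$, so
Nakayama's lemma gives $(P,Q,R)=(f_x,f_y,f_z)$. Thus $p$ is an isolated zero
of $\ps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
We proceed in three stages, keeping the notation $(\X,\Y,\ps)$ after each
blowup.

\medskip
\textbf{Stage 1: large invariants.}
As long as $\inv\Y\ge(2,3,6)$, blow up the associated centre. It is
conilpotent by Proposition~\ref{prop:key}, and the process stops by
Theorem~\ref{thm:ATW}. All remaining singularities are then among those of
Lemma~\ref{lem:small}.

\medskip
\textbf{Stage 2: the double curve.}
Let $\C$ be the one-dimensional part of the singular locus. At each point of
$\C$ we have formally $f=x^2+y^2v$, with $v=1$ or $v=z$, and $\C=\{x=y=0\}$.
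So $\C$ is smooth, and its general point is a normal crossing. Perform the
ordinary blowup of $\C$. The strict transform has the equations $x^2+v=0$ and
$1+y^2v=0$ in the two charts, so it is smooth over $\C$.

Conilpotence of this centre means that $\{\cI_\C,\cO_\X\}\subset\cI_\C$ and
$\{\cI_\C,\cI_\C\}\subset\cI_\C^2$. As $\C$ is smooth, this can be checked at
its general points, where we may take $f=xy$. The brackets of $xy$ with
$x,y,z$ are $-xR$, $yR$ and $xP-yQ$, and they are divisible by $xy$. Hence
$P\in(y)$, $Q\in(x)$ and $R\in(xy)$, which gives \eqref{eq:conilp} for the
weights $(1,1,0)$.

\medskip
\textbf{Stage 3: Du Val singularities.}
Now $\Y$ has only Du Val singularities. Perform the ordinary blowup of all
those that are not Du Val points of the triple, and repeat. The centres are
conilpotent by Lemma~\ref{lem:dichotomy}. By Theorem~\ref{thm:ADE}(2), the
singularities remain Du Val, and the largest index of a point to be blown up
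drops at each step. So the process stops, and only Du Val points remain.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Normal forms at the remaining points}\label{sec:normal}

We end by recovering the local models of \cite[\S7]{LMPZ}. The first comes
from Kupka's argument~\cite{Kup}. The second is an easy case of the singular
Frobenius theorem of Moussu~\cite{Mou} and Malgrange~\cite{Mal}, whose proof
we include.

\begin{proposition}
At a non-nilpotent point, there are formal coordinates in which
$\ps=x\cvf{x}\wedge\cvf{y}$ and $\Y=\{x=g(y,z)=0\}$ for some $g$.
\end{proposition}

\begin{proof}
By \eqref{eq:derived}, $[\fh_p,\fh_p]$ is a line that is not central, so some
adjoint operator has nonzero trace. The traces of the adjoint operators of
$x,y,z$ are the coefficients of $\dd\omega$ at $p$. Hence the vector field
$v$ defined by $\iota_v(\dd x\wedge\dd y\wedge\dd z)=\dd\omega$ is nonzero at
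$p$. The Jacobi identity gives $\iota_v\omega=0$, and by Cartan's formula $v$
preserves both $\omega$ and the volume form.

Choose new coordinates with $v=\cvf{y}$. Then $\omega=A\,\dd x+B\,\dd z$,
where $A$, $B$ and the coefficient of the volume form depend only on $x,z$.
The locus $A=B=0$ contains the singular curve $\Y$, so it is not the
$y$-axis, and $A,B$ have a common factor. As $\dd\omega(p)\ne0$, we may take
this factor as the coordinate $x$, and then $\omega=x\omega'$ with
$\dd x\wedge\omega'\ne0$ at $p$. Take for $z$ a first integral of the
nonvanishing plane one-form $\omega'$. Now $\ps=xu\,\cvf{x}\wedge\cvf{y}$ for
a unit $u(x,z)$, and replacing $y$ by $y/u$ removes $u$. Finally, $\Y$ lies
in the vanishing locus $x=0$.
\end{proof}

\begin{proposition}
At a Du Val point, there are formal coordinates in which $\Y=\{f=0\}$ with
$f$ as in Table~\ref{tab:ADE}, and
\[
\ps=g\,(f_x\,\cvf{y}\wedge\cvf{z}+f_y\,\cvf{z}\wedge\cvf{x}
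+f_z\,\cvf{x}\wedge\cvf{y})\qquad\text{with } g(p)=1.
\]
\end{proposition}

\begin{proof}
We use the positive weights for which $f$ is homogeneous of weight one. We
first claim that a homogeneous one-form $\beta$ with $\dd f\wedge\dd\beta=0$
can be written as $r\,\dd f+\dd s$, with $r,s$ homogeneous. Indeed,
$\dd\beta=\dd f\wedge\gamma$, where $\gamma$ has weight one less than $\beta$
and satisfies $\dd f\wedge\dd\gamma=0$. By induction on the weight,
$\gamma=r'\dd f+\dd s'$. Then $\beta+s'\dd f$ is closed, and hence exact.

In \eqref{eq:koszul} the function $u$ is a unit, since $\omega$ vanishes on
$u=f=0$. So a unit multiple of $\omega$ has the form $\dd F+\beta$, where $F$
has leading term $f$ and $\ord\beta>1$. By the Jacobi identity, the leading
term of $\beta$ satisfies the hypothesis of the claim, so it equals
$r\,\dd f+\dd s$. Dividing by $1+r$ and replacing $F$ by $F+s$ raises the
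order of $\beta$. In the limit, $\omega$ is a unit multiple of $\dd F$.

By \eqref{eq:koszul}, $\iota_E\omega\in(f)$. Hence $E(F)\in(f)$, and so
$F=ef$ with $e(p)=1$. In the coordinates $(e^{w_1}x,e^{w_2}y,e^{w_3}z)$, the
function $F$ is given by the standard equation, so $\ps$ has the stated form
with $g$ a unit. Weighted rescaling by $\tau\in\KK^\times$ multiplies $g(p)$
by $\tau^{\pm(\kappa-1)}$, and $\kappa>1$, so we can arrange that $g(p)=1$.
\end{proof}

\end{document}
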